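\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fd}{\mathfrak d}
\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Hess}{Hess}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title[Unimodular strictly pseudoconvex CR manifolds]{Homogeneous strictly pseudoconvex CR manifolds of unimodular Lie groups}
\author{Claude}
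\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V05, 53C30, 53C25, 22E40}
\keywords{CR manifold, Sasakian structure, unimodular Lie group, Grauert tube, Siegel domain, lattice}

\begin{document}

\begin{abstract}
We classify, in every dimension, the non-Sasakian strictly pseudoconvex CR manifolds on which a unimodular Lie group acts transitively preserving a contact form. They form three families: boundaries of Grauert tubes over two-point homogeneous spaces, horospheres in homogeneous Siegel domains, and a family attached to the bounded symmetric domains of rank at most two. As an application, every compact locally homogeneous strictly pseudoconvex CR manifold is spherical, Sasakian, or modelled on one of these families. We also determine the unimodular Lie algebras that carry a non-Sasakian strictly pseudoconvex CR structure.
\end{abstract}

\maketitle

\section{Introduction}

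Let $M$ be a connected manifold of dimension $2n+1\geq3$. A \emph{CR structure} on $M$ is an involutive subbundle $T^{0,1}\subset T_\C M$ of rank $n$ which meets its conjugate trivially. It is \emph{strictly pseudoconvex} if it is annihilated by a real $1$-form $\theta$ whose Levi form $i\,d\theta(z,\bar w)$ is positive definite on $T^{0,1}$. Such a $\theta$ is a contact form, and $(M,\theta)$ is \emph{Sasakian} when its Reeb flow preserves $T^{0,1}$. The CR manifold is \emph{spherical} if it is locally equivalent to $S^{2n+1}\subset\C^{n+1}$, and \emph{locally homogeneous} if any two points have CR equivalent neighborhoods. On a locally homogeneous manifold which is not spherical the Chern--Moser tensor (Cartan's tensor if $n=1$) has no zeros. Requiring it to have norm one singles out a contact form, which is then preserved by all local CR automorphisms.

The problem of classifying homogeneous strictly pseudoconvex CR manifolds goes back to \'E.~Cartan, who solved it in dimension $3$ \cite{Ca}. Dimension $5$ was completed only recently, through work of Loboda \cite{Lo}, Doubrov--Medvedev--The \cite{DMT} and Kossovskiy--Loboda \cite{KL}. In arbitrary dimension the answer is known for compact homogeneous manifolds \cite{MN,Ro,AHR}, for spherical ones \cite{BS}, and under curvature conditions such as the one defining $(\kappa,\mu)$-spaces \cite{Boe}. Homogeneous Sasakian manifolds fiber over homogeneous K\"ahler manifolds \cite{BW}, whose structure is given in \cite{DN}; see \cite{AO,AHK} for the unimodular case.

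Compact \emph{locally} homogeneous manifolds are far more numerous than compact homogeneous ones. In dimension $3$ they were studied by Ehlers, Neumann and Scherk \cite{ENS} in connection with links of singularities, starting from Cartan's list. To our knowledge their possible local models have not been determined in any dimension above $5$. Since a group with a lattice is unimodular, this leads to Cartan's problem for unimodular groups.

\medskip

Here we solve that problem in all dimensions (Theorems \ref{main} and \ref{converse}). We show that if a connected unimodular Lie group acts transitively on $M$, preserving a strictly pseudoconvex CR structure and a contact form, then $M$ is either Sasakian or, up to coverings, one of the following:
\begin{enumerate}
\item[(I)] the boundary of a Grauert tube over a Euclidean space or a rank one symmetric space;
\item[(II)] a horosphere $\{\im w-F(z,z)\in\Sigma\}$ in a homogeneous Siegel domain;
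\item[(III)] a member of a one-parameter family attached to one of the Lie algebras
\[\su(1,p),\quad \su(1,p)\oplus\su(1,q),\quad \so(2,m),\quad \su(2,q),\quad \so^*(10),\quad \mathfrak e_{6(-14)}.\]
\end{enumerate}
All of these occur. We deduce that a compact locally homogeneous strictly pseudoconvex CR manifold is spherical, Sasakian, or modelled on (I), (II) or (III), and that in case (II) the cone of the Siegel domain must be symmetric (Theorem \ref{compact}). Non-unimodular groups are not treated.

Our starting point is the argument by which Andrada and Origlia \cite{AO} reduce unimodular solvable Vaisman and Sasakian Lie algebras to flat K\"ahler ones. They use unimodularity to show that $\ad_\xi$ is nilpotent, where $\xi$ is the Reeb vector. As it is also skew-symmetric it vanishes, and the quotient by $\xi$ is flat. Without the Sasakian condition $\ad_\xi$ is no longer skew-symmetric. To recover the argument we run the Reeb flow in imaginary time until the Levi form degenerates. This produces a subalgebra $\fh$ and an $\fh$-module $V$, which takes over the role of the line $\R\xi$. Unimodularity then supplies an invariant polynomial on $V^*$ that controls the whole bracket.

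Two other sources should be mentioned. Imaginary time flows are the mechanism behind Grauert tubes \cite{GS,LS,HK}, and the passage to a focal set is borrowed from Cartan's theory of isoparametric hypersurfaces. Also, Garrone \cite{Ga} proved that $\ad_\xi$ is nilpotent in every unimodular contact Lie algebra other than $\su(2)$ and $\mathfrak{sl}(2,\R)$; Proposition \ref{unimod}(b) is a related statement which allows isotropy.

\medskip

Section 2 contains two consequences of unimodularity and the definition of the three families. In \S3 we construct the focal subalgebra, and in \S4 we prove the classification and its converse. Lie groups and compact quotients are the subject of \S5, and \S6 gives some explicit examples.

\section{Preliminaries}

Throughout, $M=G/K$ is a strictly pseudoconvex CR manifold of dimension $2n+1$, and $G$ is a connected unimodular Lie group acting effectively and preserving the CR structure and a contact form $\theta$ with positive Levi form. Then $G$ preserves the Webster metric. Hence $\fk$ acts faithfully on $\fg/\fk$ by skew-symmetric operators, and the Killing form $B$ of $\fg$ is negative definite on $\fk$. The symbol $\perp$ always refers to $B$.

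We regard $\theta$ as an element of $\fg^*$ and put $\omega(x,y)=\theta([x,y])=-d\theta(x,y)$. The radical of $\omega$ is $\fk\oplus\R\xi$ for a unique $\xi\in\fk^\perp$ with $\theta(\xi)=1$, and $[\fk,\xi]=0$. We set
\[T=\ad_\xi,\qquad E=\fk^\perp\cap\ker\theta,\qquad S(x,y)=\omega(Tx,y)=\theta([y,[x,\xi]]).\]
Then $\fg=\fk\oplus\R\xi\oplus E$, $T\fg\subset E$, $T|_E\in\mathfrak{sp}(E,\omega)$, and $S$ is symmetric.

The bundle $T^{0,1}$ corresponds to a subalgebra $\fq=\fk_\C\oplus L$ of $\fg_\C$. Here $L\subset E_\C$ is a Lagrangian subspace which is \emph{positive}, meaning that
\[\ell(z,w)=-i\,\omega(z,\bar w)\]
is positive definite on $L$. The pair $(\fg,\fq)$ determines the universal cover of $M$, and $M$ is Sasakian exactly when $TL\subset L$. If $M$ is a hypersurface orbit in a complex manifold, then $\fq$ is the kernel of the evaluation map $\fg_\C\to T^{1,0}$ at the base point.

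\begin{prop}\label{unimod}
{\rm(a)} There is a $G$-invariant homogeneous polynomial $P$ on $\fg^*$, of degree $\nu=2n+2$, such that $P(\theta)=1$, and $\eta\wedge(d\eta)^n\neq0$ whenever $P(\eta)\neq0$.

{\rm(b)} If $B(\xi,\xi)\neq0$, then $\fg$ is semisimple.
\end{prop}

\begin{proof}
(a) Let $k=\dim\fk$. By unimodularity, a volume element identifies $\bigwedge^{2n+1}\fg^*$ with $\bigwedge^k\fg$ as $G$-modules. Let $P(\eta)$ be the value at $\eta\wedge(d\eta)^n$ of the quadratic form induced by $B$ on $\bigwedge^k\fg$. The form $\mathrm{vol}=\theta\wedge(d\theta)^n$ corresponds to a generator of $\bigwedge^k\fk$. So $P(\theta)\neq0$, and we divide by this number.

(b) A $\fk$-invariant $2n$-form on $\fg/\fk$ equals $\iota_y\mathrm{vol}$ for some $y\in\fk^\perp$ commuting with $\fk$. Its differential is $-\tr(\ad_y)\,\mathrm{vol}=0$. Now let $c=B(\xi,\xi)$ and $\beta=B(\xi,\cdot)-c\theta$. Both $\beta$ and $d\beta$ are annihilated by $\fk\oplus\R\xi$. Therefore, for $1\leq j\leq n$,
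\[0=d\big(\theta\wedge\beta\wedge(d\theta)^{n-j}\wedge(d\beta)^{j-1}\big)
=\beta\wedge(d\theta)^{n-j+1}\wedge(d\beta)^{j-1}-\theta\wedge(d\theta)^{n-j}\wedge(d\beta)^j.\]
The first term on the right is a $(2n+1)$-form on the $2n$-dimensional space $\fg/(\fk\oplus\R\xi)$, so both terms vanish. Thus $\theta\wedge(c\,d\theta+d\beta)^n=c^n\mathrm{vol}\neq0$, and the radical of $B(\xi,[\cdot,\cdot])$ is exactly $\fk\oplus\R\xi$. This radical contains $\ker B$, and $B$ is nondegenerate on it. Hence $\ker B=0$.
\end{proof}

We now define the three families. That they satisfy our assumptions is checked in Theorem \ref{converse}.

\subsection{Grauert tubes}
Let $X$ be a Euclidean space or a simply connected rank one symmetric space, of dimension at least $2$. If $X$ is negatively curved, normalize its minimal curvature to be $-1$ and let $R=\pi/2$. Otherwise let $R=\infty$. The set of tangent vectors of length less than $R$ carries a unique complex structure for which $a+ib\mapsto b\gamma'(a)$ is holomorphic for every geodesic $\gamma$. Isometries act holomorphically, the zero section is totally real, and the sphere bundles of radius $0<r<R$ are strictly pseudoconvex \cite{GS,LS,BHH}. These sphere bundles are the manifolds of \emph{type} (I).

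\subsection{Horospheres in Siegel domains}\label{siegel}
Let $V$ be a real vector space of dimension at least $2$, and let $\Omega\subset V$ be an open convex cone containing no lines. Let $U$ be a complex vector space, possibly zero, and $F:U\times U\to V_\C$ a Hermitian map with $F(u,u)\in\overline\Omega\setminus\{0\}$ for $u\neq0$. The transformations
\[(w,z)\mapsto\big(w+a+2iF(z,u)+iF(u,u),\,z+u\big),\qquad a\in V,\ u\in U,\]
of $V_\C\times U$ preserve $\im w-F(z,z)$. They form a nilpotent group $N$ with Lie algebra $\fn=U\oplus V$, in which $V$ is central and $[u,u']=4\im F(u,u')$.

Let $\hat H\subset GL(V)\times GL(U)$ be a connected Lie subgroup which preserves $\Omega$ and $F$, contains the dilations $(\lambda^2,\lambda)$, $\lambda>0$, and is transitive on $\Omega$. Let $\tau(x)$ be the real trace of $x\in\hat\fh$ on $\hat\fh\oplus U\oplus V$, and let $H$ be the connected subgroup with Lie algebra $\ker\tau$. The group $H\ltimes N$ is unimodular, and its orbits
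\begin{equation}\label{horo}
\{(w,z):\ \im w-F(z,z)\in\Sigma\},\qquad \Sigma=Hv,\quad v\in\Omega,
\end{equation}
are the manifolds of \emph{type} (II).

\subsection{Symmetric domains of rank at most two}\label{herm}
Let $\fg$ be the Lie algebra of the automorphism group of a bounded symmetric domain of rank one or two. Its restricted roots are $\pm\gamma_j$, of multiplicity one, and possibly $\frac12(\pm\gamma_1\pm\gamma_2)$ and $\pm\frac12\gamma_j$. Let $\fu$ be the sum of the root spaces of $\pm\frac12\gamma_j$, and $\fg_0$ the sum of the other weight spaces. Then $\fg=\fg_0\oplus\fu$ is a $\mathbb Z_2$-grading, and $\fg_0=\fs\oplus\fk_0$ with $\fs\cong\so(2,m)$ and $\fk_0$ compact, as follows (see \cite[Ch.~X]{He}).
\[
\begin{array}{c|c|c|c|c|c|c}
\fg&\su(1,p)&\su(1,p)\oplus\su(1,q)&\so(2,m)&\su(2,q)&\so^*(10)&\mathfrak e_{6(-14)}\\ \hline
m&1&2&m&4&6&8\\
\fk_0&\fu(p-1)&\fu(p-1)\oplus\fu(q-1)&0&\fu(q-2)&\fu(1)&\fu(1)
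\end{array}
\]
Choose an isomorphism $\fs\cong\so(2,m)$, and a generator $\xi$ of the factor $\so(2)$ of $\so(2)\oplus\so(m)$ such that $T=\ad_\xi$ has eigenvalues $0,\pm i$ on $\fs$. (In this subsection $\xi$ need not lie in $\fk^\perp$.) Put
\[\fh=\so(1,m)\oplus\fk_0,\qquad \fk=\so(m)\oplus\fk_0 .\]
In $\fs_\C$ the element $i\xi$ is conjugate to a real element $x$ with $\gamma_j(x)=1$, so $T^2=-\frac14$ on $\fu$. Define $\theta$ by $\theta(\xi)=1$ and $\theta(\fk\oplus T\fg)=0$. Rescale the Killing forms of the simple factors of $\fg$ by positive constants, so that their sum $B'$ is proportional on $\fs$ to the trace form of $\so(2,m)$. Then $\theta=B'(\xi,\cdot)/B'(\xi,\xi)$.

\begin{lema}\label{J0}
There is an element $Z$ in the center of $\fk_0$ such that $J_0=\ad_Z|_\fu$ is a complex structure, $[J_0u,J_0u']=[u,u']$, and $\theta([J_0u,u])>0$ for $u\neq0$.
\end{lema}

\begin{proof}
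Take a Cartan involution $\sigma$ fixing the compactly embedded subalgebra $\fk\oplus\R\xi$. It commutes with $T$, so it preserves the eigenspaces $\fu$ and $T\fs$ of $T^2$. Since $B'$ is positive on $T\fs$, we have $\sigma=-1$ there. So the automorphism $\sigma e^{\pi T}$ is the identity on $\fg_0$ and equals $2\sigma T$ on $\fu$. Consequently $J_0=-2\sigma T|_\fu$ is a complex structure commuting with $\fg_0$, and $[J_0u,J_0u']=[u,u']$.

Extended by zero on $\fg_0$, it is a derivation of $\fg$, hence of the form $\ad_Z$. The element $Z$ commutes with $\fg_0$ and lies in $\ker T\subset\fg_0$, so it is central in $\fk_0$. Finally, $\theta([J_0u,u])=B'(\sigma u,u)/2B'(\xi,\xi)>0$.
\end{proof}

By the lemma, $\fu^{0,1}=\{u+iJ_0u\}$ is abelian and $\fg_0$-invariant. For $s>0$, the subalgebra $e^{isT}(\fh_\C\oplus\fu^{0,1})$ defines a CR structure on the homogeneous space of $(\fg,\fk)$. These are the manifolds of \emph{type} (III).

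\section{The focal subalgebra}

We return to the general setting and assume that $M$ is not Sasakian. Let $I$ be the component of $0$ in the open set of those $t\in\R$ for which $e^{itT}L$ is positive.

\begin{lema}\label{schwarz}
We have $I\neq\R$. If $I$ is unbounded above, then the eigenvalues of $T$ are imaginary, and either $T^2=0$ or $B(\xi,\xi)<0$.
\end{lema}

\begin{proof}
The positive Lagrangians form the Siegel disc, that is, the unit ball of complex symmetric matrices for the operator norm, with $L$ at the origin. The map $z\mapsto e^{zT}L$ sends $\R+iI$ holomorphically into it. If $I=\R$ this map is constant, and $M$ is Sasakian.

For $g\in Sp(E)$ the Kobayashi distance from $L$ to $gL$ is $\log\|g\|$, where the norm comes from the Levi metric. Indeed, if $g$ has singular values $e^{\pm a_j}$, then the matrix of $gL$ has singular values $\tanh a_j$. If $\R+iI$ is a half-plane, the Kobayashi distance in it from $0$ to $x\in\R$ is $\log|x|+O(1)$ as $|x|\to\infty$. Holomorphic maps do not increase this distance, so $\|e^{xT}\|=O(|x|)$. Hence the spectrum of $T$ is imaginary and $B(\xi,\xi)=\tr T^2\leq0$. In case of equality $T$ is nilpotent, and linear growth gives $T^2=0$.
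\end{proof}

Let $t_0=\sup I$ if this is finite (the \emph{elliptic case}), and $t_0=\inf I$ otherwise (the \emph{hyperbolic case}). Put $L_*=e^{it_0T}L$ and $\fq_*=e^{it_0T}\fq$. The form $\ell$ is semidefinite and degenerate on $L_*$. As $L_*$ is Lagrangian, its kernel is $L_*\cap\bar L_*=\fp_\C$, where $\fp=L_*\cap E$ has dimension $m\geq1$. We define
\[\fh=\fq_*\cap\fg=\fk\oplus\fp,\qquad \fd=(\fq_*+\bar\fq_*)\cap\fg,\qquad U=\fd/\fh,\qquad V=\fg/\fd,\]
and call $\fh$ the \emph{focal subalgebra}. Note that $\fd\cap E$ is the $\omega$-orthogonal of $\fp$ in $E$, so $\dim V=m+1$.

The connected subgroup $H\subset G$ with Lie algebra $\fh$ acts on $U$ and $V$. It preserves the complex structure $J$ on $U$ defined by $\fq_*/\fh_\C=\{u+iJu\}$, and the bracket induces an equivariant map $U\times U\to V$. We view $V^*$ as the annihilator of $\fd$ in $\fg^*$. Then $\theta\in V^*$, and $\ell(u+iJu,u+iJu)=2\theta([Ju,u])$ gives
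\begin{equation}\label{pos}
\theta([Ju,u])>0\qquad\text{for } 0\neq u\in U .
\end{equation}

\begin{lema}\label{definite}
The form $S|_\fp$ is negative definite in the elliptic case and positive definite in the hyperbolic case.
\end{lema}

\begin{proof}
Consider on $L_*$ the Hermitian forms
\begin{equation}\label{ls}
\ell_s(z,w)=\ell(e^{isT}z,e^{isT}w)=-i\,\omega(e^{2isT}z,\bar w),
\end{equation}
which are positive definite when $t_0+s\in I$. For $x\in\fp$, $y=Tx$ and $w\in L_*$ we have
\[\ell_s(x,x)=2sS(x,x)+\tfrac43s^3S(y,y)+O(s^5),\qquad \ell_s(x,w)=2s\,\omega(y,\bar w)+O(s^2).\]
So $S|_\fp$ is semidefinite with the stated sign. Let $x$ belong to its null space $\fp_0$. The Cauchy--Schwarz inequality gives $|\ell_s(x,w)|^2=O(s^3)$. Hence $\omega(y,\bar L_*)=0$, and $y\in\fp$.

Now $\ell_s(x,y)=2is^2S(y,y)+O(s^3)$. Applying Cauchy--Schwarz to $x$ and $y$ and comparing the terms in $s^4$, we get $4S(y,y)^2\leq\frac83S(y,y)^2$. Therefore $T\fp_0\subset\fp_0$. Since $\fp$ is $\omega$-isotropic, $\ell_s$ vanishes on $\fp_0$ for all $s$, and so $\fp_0=0$.
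\end{proof}

Let $v\in V$ be the class of $\xi$. For $x,y\in\fp$ we have $\theta(xv)=0$ and $\theta(yxv)=S(x,y)$. The lemma thus shows that
\begin{equation}\label{tangent}
V=\R v\oplus\fp v,\qquad V^*=\R\theta\oplus\fp\theta,
\end{equation}
and that $\fk$ is the stabilizer in $\fh$ of both $v$ and $\theta$. A vector fixed by $\fh$ is annihilated by $\fp\theta$, so it is a multiple of $v$. As $\fp v\ne0$, we see that \emph{$\fh$ fixes no nonzero vector of $V$}.

Let $\Omega^*$ be the component of $\theta$ in $\{\eta\in V^*:P(\eta)\neq0\}$, and let $f=P^{1/\nu}:\Omega^*\to\R_+$.

\begin{prop}\label{cone}
The group $\R_+\times H$ is transitive on $\Omega^*$. Moreover:

{\rm(a)} In the elliptic case, $\Omega^*=V^*\setminus\{0\}$.

{\rm(b)} In the hyperbolic case, $f$ is strictly concave along non-radial segments, and $\Omega^*$ is a convex cone without lines. Its open dual cone is $\Omega=\R_+Hv$, and $[Ju,u]\in\overline\Omega\setminus\{0\}$ for $0\neq u\in U$.
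\end{prop}

\begin{proof}
Let $\eta\in V^*$ with $P(\eta)\neq0$. If $x\in\fh$ and $x\eta\in\R\eta$, then $\eta(x)=0$ and $\iota_xd\eta\in\R\eta$. So $x$ lies in the kernel of the nonzero $(2n+1)$-form $\eta\wedge(d\eta)^n$, which has dimension at most $\dim\fk$. Hence $\R\eta+\fh\eta=V^*$. All orbits of $\R_+\times H$ in $\Omega^*$ are therefore open, and there is only one.

By \eqref{tangent} we have $df_\theta=v$. Differentiating $f(e^{tx}\theta)=1$ twice gives
\[\Hess f_\theta(x\theta,x\theta)=-S(x,x),\qquad x\in\fp .\]
Thus at every point of $\Omega^*$ the Hessian of $f$ is semidefinite, with the radial line as kernel. It is positive in the elliptic case and negative in the hyperbolic case.

(a) Take a line through a point of $\Omega^*$ which misses the origin, and suppose it leaves $\Omega^*$. Parametrize it so that $(0,1]$ is mapped into $\Omega^*$ and $P$ vanishes at $t=0$. Convexity gives $f=O(t)$, so $P=O(t^\nu)$. As $\deg P=\nu$, the restriction of $P$ is a multiple of $t^\nu$. Then $f$ is affine on the segment, contradicting strict convexity. So every such line lies in $\Omega^*$, and (a) follows because $\dim V\geq2$.

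(b) On a segment contained in $\Omega^*$, the function $f$ is at least its minimum at the endpoints. Hence the set of pairs joined by a segment in $\Omega^*$ is closed, as well as open, in $\Omega^*\times\Omega^*$. So $\Omega^*$ is convex. It contains no line, since a positive concave function on a line is constant.

Concavity and homogeneity give $\eta(v)\geq f(\eta)>0$ on $\Omega^*$. Thus the open orbit $\R_+Hv$ lies in $\Omega$. It equals $\Omega$, because a linear group which is transitive on a convex cone without lines is transitive on the dual cone \cite{Vi}. The last claim holds because \eqref{pos} remains true, by equivariance, with $\theta$ replaced by any $\eta\in\Omega^*$.
\end{proof}

For the rest of this section we are in the hyperbolic case. Put
\[\fv=\R\xi\oplus T\fp,\qquad \fu=\{u\in E:\ \omega(u,\fp+T\fp)=0\}.\]
By Lemma \ref{definite}, $\fd=\fh\oplus\fu$ and $\fg=\fh\oplus\fu\oplus\fv$. We identify $\fu$ with $U$ and $\fv$ with $V$ as vector spaces, and write $\fg^0,\fg^1,\fg^2$ for $\fh,\fu,\fv$. The component $\fg^i\times\fg^j\to\fg^k$ of the bracket is said to have \emph{degree} $i+j-k$. Components of negative degree vanish, since $[\fh,\fh]\subset\fh$ and $[\fh,\fd]\subset\fd$.

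We use the following inner products: $-B\oplus S$ on $\fh=\fk\oplus\fp$; $\langle u,u'\rangle=\omega(Ju,u')$ on $\fu$; and $|a\xi+Tx|^2=a^2+S(x,x)$ on $\fv$.

\begin{prop}\label{rational}
The components of degree one vanish, and $S|_\fu$ has trace zero. If $f^2$ is a polynomial, then the components of degree three vanish as well.
\end{prop}

\begin{proof}
Keeping $\fh$, $\fd$ and $J$ fixed, we repeat the construction with $\theta$ replaced by $\eta\in\Omega^*=\R_+H\theta$. Thus $\fk_\eta$ is the stabilizer of $\eta$ in $\fh$, $\fp_\eta=\fh\cap\fk_\eta^\perp$, the vector $\xi_\eta\in\fk_\eta^\perp$ is defined by $\eta(\xi_\eta)=1$ and $\eta([\xi_\eta,\fg])=0$, and so on. Each step solves a linear system of constant rank. So the resulting decomposition and inner products depend rationally, and $H$-equivariantly, on $\eta$.

If $\eta$ is multiplied by $\lambda>0$, then $\xi_\eta$ is divided by $\lambda$. The decomposition and the form $S$ do not change, while the inner product on $\fg^i$ is multiplied by $\lambda^i$. The squared norm of a component of degree $\delta$ is therefore an $H$-invariant rational function on $\Omega^*$, homogeneous of degree $-\delta$. By transitivity it is a constant multiple of $f^{-\delta}$. The same applies to the trace of $S|_\fu$, with $\delta=1$.

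But $f$ is not rational. Otherwise it would be a polynomial, because $f^\nu$ is one, and hence linear, contrary to Proposition \ref{cone}(b). So the constant is zero when $\delta=1$. If $f^2$ is a polynomial, then $f^3$ is not rational either, and the constant is zero when $\delta=3$.
\end{proof}

\section{The classification}

Lemma \ref{schwarz} leaves three possibilities for a non-Sasakian $M$, and we examine them in turn.

\begin{prop}\label{typeI}
In the elliptic case, $M$ is of type {\rm(I)} up to coverings.
\end{prop}

\begin{proof}
By Proposition \ref{cone}(a), $-\theta\in\R_+H\theta$. So \eqref{pos} forces $U=0$, that is, $\fq_*=\fh_\C$ and $V=\fg/\fh$. The orbit $H\theta=\{f=1\}$ is compact and spans $V^*$. Hence $H$ preserves an inner product on $V$ and is transitive on its unit sphere. We normalize $|v|=1$, so that $\theta=\langle v,\cdot\rangle$. The kernel of the action of $\fh$ on $V$ is an ideal of $\fh$ contained in $\fk$. It acts on $\fg/\fk$ by operators which are both nilpotent and skew-symmetric, so it is zero.

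Replace $G$ by its universal cover and $K$ by the identity component of the isotropy group. If $m\geq2$, the covering $H/K\to S^m$ is a diffeomorphism, so $H$ is closed. Then $X=G/H$ is a simply connected Riemannian homogeneous space whose isotropy is transitive on unit vectors. By the theorem of Wang and Tits \cite[\S8.12]{Wo}, $X$ is Euclidean or symmetric of rank one. If $m=1$, then $\fh=\so(2)$ and $\fg$ is the isometry algebra of a simply connected surface $X$ of constant curvature. We rescale $\theta$ so that the metric is normalized as in \S2.1.

The identity $\theta([\xi,\fg])=0$ is the condition for $\gamma(t)=\exp(t\xi)o$ to be a geodesic. So $G/K$ covers the unit sphere bundle of $X$, the Reeb flow is the geodesic flow, and $\fp$ is the vertical space. Thus $e^{tT}\fp$ consists of the initial data of the normal Jacobi fields vanishing at time $t$. If $X$ is negatively curved, these include $(-\sinh t\cdot e,\cosh t\cdot e)$ for a suitable vector $e\ne0$. By analytic continuation, $e^{-i\pi T/2}L_*$ contains a nonzero real vector and is not positive. Hence $t_0<R$ in all cases.

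In the Grauert tube, $a+ib\mapsto b\gamma'(a)$ is a complex integral curve of the holomorphic vector field induced by $\xi$. The kernel of the evaluation map $\fg_\C\to T^{1,0}$ is $\fh_\C$ at $o$. It is therefore $e^{-it_0T}\fh_\C=\fq$ at the point $-t_0v$, whose orbit is the sphere bundle of radius $t_0$.
\end{proof}

The next case is the one that extends the argument of \cite{AO}.

\begin{prop}\label{typeII}
In the hyperbolic case with $T^2=0$, we have $\fg=\fh\ltimes\fn$ as in \S\ref{siegel}, and $M$ is covered by a manifold of type {\rm(II)}.
\end{prop}

\begin{proof}
We first show that $T\fu=0$. The subspace $\fp+T\fp$ is $T$-invariant, hence so is $\fu$. By \eqref{ls}, $\ell_s(z,z)=\ell(z,z)+2sS(z,\bar z)$, and this is positive for all $s>0$ and $0\ne z\in L_*$. Taking $z=u+iJu$ we obtain $S(u,u)+S(Ju,Ju)\geq0$. Equality holds because $S|_\fu$ is traceless. It follows that $\langle Tu,u'\rangle=-S(u,Ju')$ is symmetric in $u,u'$. Being symmetric and nilpotent, $T|_\fu$ is zero.

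Next we show that $\fv$ is an abelian ideal commuting with $\fu$. Proposition \ref{rational} gives
\[[\fh,\fu]\subset\fu,\qquad[\fh,\fv]\subset\fh\oplus\fv,\qquad[\fu,\fu]\subset\fh\oplus\fv .\]
Since $\fu$ is $\fh$-invariant and commutes with $\xi$, it commutes with $\fv=\R\xi+[\fh,\xi]$. The identity $2[Tx,Ty]=T^2[x,y]=0$ shows that $\fv$ is abelian. From $[T,[T,\ad_y]]=0$ we get $T\ad_yT=0$, so $T\ad_y$ is nilpotent for every $y$. Thus $\xi$ belongs to the ideal $\ker B\subset\fk^\perp$, and so do $\fv$ and $[\fh,\fv]$. For $x\in\fh$ and $w\in\fv$ we also have $T[x,w]=[Tx,w]=0$. Therefore
\[[\fh,\fv]\subset(\fh\oplus\fv)\cap\ker T\cap\fk^\perp=\fv .\]

We claim that $[\fu,\fu]\subset\fv$. The centralizer of $\fv$ is an ideal $\fk_0\oplus\fu\oplus\fv$, with $\fk_0\subset\fk$. As $\fk_0$ commutes with $T$ and kills $T\fp$, it kills $\fp$, so it acts faithfully on $\fu$. The quotient $\fk_0\oplus\fu$ of this ideal by $\fv$ is thus an orthogonal involutive Lie algebra. It is the direct sum of a Euclidean ideal and irreducible semisimple ideals \cite[\S8.2]{Wo}.

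Suppose there is a semisimple summand $\fk_1\oplus\fu_1$. Since $\fh$ acts by derivations and preserves $\fu$, it preserves $\fu_1$ and the Killing form of the summand, which is definite on $\fu_1$. If $(u_j)$ is an orthonormal basis for this form, then $\sum_j[Ju_j,u_j]\in V$ is fixed by $\fh$. It is nonzero by \eqref{pos}, which is impossible. This proves the claim.

So $\fn=\fu\oplus\fv$ is an ideal, $\fg=\fh\ltimes\fn$, and $\fh$ acts faithfully on $\fn$. Since $\fq_*$ is a subalgebra meeting $\fv_\C$ trivially, $[Ju,Ju']=[u,u']$. Hence
\[F(u,u')=\tfrac14\big([Ju,u']+i[u,u']\big)\]
is Hermitian. By Proposition \ref{cone}(b), the cone $\Omega$, the map $F$ and the group $\hat H$ generated by $H$ and the dilations are as in \S\ref{siegel}. Unimodularity says that $\fh=\ker\tau$.

For the action on $V_\C\times U$, the kernel of the evaluation map at the origin is $\fq_*$. At the point $(-it_0v,0)$ it is therefore $e^{-it_0T}\fq_*=\fq$. As $t_0<0$, the orbit of this point is of the form \eqref{horo}. It is contractible, because $\Sigma$ is diffeomorphic to $\Omega/\R_+$.
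\end{proof}

\begin{prop}\label{typeIII}
In the hyperbolic case with $B(\xi,\xi)<0$, $M$ is of type {\rm(III)} up to coverings.
\end{prop}

\begin{proof}
\emph{Step 1: a grading.} Let $c=B(\xi,\xi)$. By Proposition \ref{unimod}, $\fg$ is semisimple. The $B$-dual of $\theta$ lies in $\fk^\perp$ and in the radical of $\omega$, so $\theta=B(\xi,\cdot)/c$. The $\fh$-module $\fd^\perp$ contains $\xi$ and has dimension $m+1$, hence it equals $\fv$. We have $B(Tx,Ty)=-cS(x,y)$, so $B|_\fv$ is Lorentzian and $\xi$ is timelike.

It follows that $H$ is transitive on the sheet of the hyperboloid through $\xi$, and that $\Omega$ is a solid light cone. Moreover $f(B(a,\cdot))^2=cB(a,a)$ is a polynomial in $a\in\fv$. By Proposition \ref{rational} all components of odd degree vanish. In other words,
\[\fg=\fg_0\oplus\fu,\qquad\fg_0=\fh\oplus\fv,\]
is a $\mathbb Z_2$-grading. In particular $\fg_0$ is reductive and $B|_{\fg_0}$ is nondegenerate.

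\emph{Step 2: the algebra $\fg_0$.} The kernel $\fk_0\subset\fk$ of the action of $\fh$ on $\fv$ is an ideal of $\fg_0$. Its orthogonal complement in $\fg_0$ is an ideal $\fs=\fh'\oplus\fv$, with $\fp\subset\fh'\subset\so(\fv)$.

Every $H$-invariant tensor on $\fv$ is $SO_0(\fv)$-invariant. Indeed, $SO_0(\fv)$ is the product of $SO(m)$ and the image of $H$, so the orbit of the tensor is bounded. It is then fixed by all one-parameter groups of boosts, and these generate $SO_0(\fv)$. Applying this to the $3$-form $B([\cdot,\cdot],\cdot)$, we find that $[\fv,\fv]\subset\fh'$ if $m\neq2$.

If $m=2$ we first make an adjustment. The subalgebra $\fh'\subset\so(1,2)$ has dimension at least $2$ and carries a nondegenerate invariant form, so $\fh'=\so(1,2)$. Choose an isomorphism of modules $\iota:\fv\to\fh'$. The $\fv$-component of $[a,b]$ is $\alpha[\iota a,b]$ for a constant $\alpha$. We replace $\fv$, its metric and $\xi$ by their images under $a\mapsto a-\frac\alpha2\iota a$, and then $[\fv,\fv]\subset\fh'$. This changes $\xi$ by a central element of $\fk$. So the subalgebras $e^{itT}\fq$ are unchanged, the spectrum of $T$ remains imaginary, and we still have $\theta(\xi)=1$ and $\theta\circ T=0$.

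In all cases $(\fs,\fh')$ is now a Lorentzian symmetric pair. Its curvature tensor is $H$-invariant, so the curvature is constant. It is not zero, for otherwise $\fv$ would be a noncentral abelian ideal of the reductive algebra $\fs$. Hence $\fh'=\so(1,m)$, and $\fs$ is the isometry algebra of de Sitter or anti-de Sitter space. The timelike transvection $\xi$ has imaginary spectrum, so $\fs=\so(2,m)$ and $\xi$ spans $\so(2)$. We rescale $\theta$ so that $T$ has eigenvalues $0,\pm i$ on $\fs$.

\emph{Step 3: the algebra $\fg$.} Let $x\in\fh'$ be a boost whose nonzero eigenvalues on $\fv$ are $\pm1$. It is a hyperbolic element of $\fs$, so $\ad_x$ is diagonalizable over $\R$ on $\fg$. Let $u\in\fu$ be an eigenvector with eigenvalue $\lambda$. Then $[Ju,u]\in\overline\Omega\setminus\{0\}\subset V$ is an eigenvector with eigenvalue $2\lambda$. The kernel of $x$ on $V$ is spacelike, so $\lambda=\pm\frac12$.

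In particular the centralizer of $x$ lies in $\fg_0$. A compact ideal of $\fg$ commutes with $x$, so it lies in $\fk_0$, and it is zero by effectiveness. Also, a maximal split abelian subalgebra of $\fs$ containing $x$ is maximal split abelian in $\fg$.

The restricted roots of $\fs$ are $\pm\gamma_1$ if $m=1$. If $m\geq2$ they are $\pm\gamma_1$, $\pm\gamma_2$ and, with multiplicity $m-2$, $\frac12(\pm\gamma_1\pm\gamma_2)$. The $\gamma_j$ have multiplicity one, and we may assume $\gamma_j(x)=1$. The weights of $\fu$ take the values $\pm\frac12$ on $x$ and are permuted by the reflections in the $\gamma_j$, so they are among the $\pm\frac12\gamma_j$. By the table of restricted roots and multiplicities \cite[Ch.~X]{He}, $\fg$ is one of the algebras of \S\ref{herm}, and $\fs,\fk_0,\fu,\fh,\fk,\theta$ are as described there.

\emph{Step 4: the complex structure.} Since $Z\in\fh$, the structure $J$ commutes with the structure $J_0$ of Lemma \ref{J0}. So $\fu$ splits into two subspaces on which $J=J_0$ and $J=-J_0$. The second is zero by \eqref{pos}. Thus $\fq=e^{isT}(\fh_\C\oplus\fu^{0,1})$ with $s=-t_0>0$.
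\end{proof}

Together these propositions give our main result.

\begin{teo}\label{main}
Let $M$ be a strictly pseudoconvex CR manifold on which a connected unimodular Lie group acts transitively by CR automorphisms preserving a contact form. (The last condition is automatic if $M$ is not spherical.) Then either $M$ is Sasakian, or its universal cover is CR equivalent to that of a manifold of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
\end{teo}

It remains to see that every member of the three families occurs.

\begin{teo}\label{converse}
Each manifold of type {\rm(I)}, {\rm(II)} or {\rm(III)} is strictly pseudoconvex and is homogeneous under a unimodular group preserving a non-Sasakian contact form.
\end{teo}

\begin{proof}
For type (I) take the identity component of the isometry group of $X$ and the canonical contact form.

For type (III), let $\fp=\so(1,m)\cap T\fs$ and consider the form \eqref{ls} on $\fp_\C\oplus\fu^{0,1}$. The two summands are orthogonal. The second is $T$-invariant, and the form is positive on it by Lemma \ref{J0}. On the first $T^2=-1$, so $\ell_s(z,z)=\sinh(2s)S(z,\bar z)$. This is positive because $S(x,x)=-B'(Tx,Tx)/B'(\xi,\xi)>0$.

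For type (II), the stabilizers of points of $\Omega$ in $\hat H$ are relatively compact. So $\Sigma$ is a level set of a positive function $\varphi$ on $\Omega$ which transforms under $\hat H$ by the character with differential $\tau$. The identity component $A$ of the Zariski closure of $\hat H$ preserves $\Omega$ and $F$ and normalizes $\hat\fh$. Hence $\tau$ extends to its Lie algebra, and $\varphi$ is a relative invariant of $A$.

We use the following facts from Vinberg's theory \cite{Vi}. The group $A$ has a split solvable subgroup acting simply transitively on $\Omega$. There is a decomposition $V=\bigoplus_{j\leq k}V_{jk}$, with $V_{jj}=\R c_j$ and $v=\sum c_j$, and there are elements $x_i$ in the Lie algebra of this subgroup acting on $V_{jk}$ by $\frac12(\delta_{ij}+\delta_{ik})$. If all $\tau(x_i)$ are positive, then $\Hess(-\log\varphi)$ is positive definite and $d\varphi$ is positive on $\overline\Omega\setminus\{0\}$. In that case $-\log\varphi(\im w-F(z,z))$ is an invariant strictly plurisubharmonic function having \eqref{horo} as a regular level set. This gives both strict pseudoconvexity and an invariant contact form.

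To estimate $\tau(x_i)$, let $V_\mu$ denote the eigenspaces of $x_i$ on $V$. Its trace on $V$ is $1+\frac12\dim V_{1/2}$. Its eigenvalues on $U$ are nonnegative, since $F(u,u)\neq0$ for $u\ne0$. Let $0\neq y\in\hat\fh$ be a generalized eigenvector of $\ad_{x_i}$ with eigenvalue $\lambda<0$. It is nilpotent, so it does not fix $v$. As $v-c_i\in V_0$, we have $0\neq yv=yc_i\in V_{1+\lambda}$. If $\lambda=-1$, then $y^2v=0$ and $\Omega$ would contain the line $v+\R yv$. So the only possible negative eigenvalue is $-\frac12$, with multiplicity at most $\dim V_{1/2}$. Hence $\tau(x_i)\geq1$.

Finally, in types (I) and (III) the subalgebra $\fq$ is not $T$-invariant, because some $e^{itT}\fq$ contains $\fh$. In type (II) the Reeb vector is a multiple of $v$. It acts on $\fg/\fk$ by a nonzero nilpotent operator, which cannot be skew-symmetric.
\end{proof}

\section{Lie groups and compact quotients}

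A left invariant strictly pseudoconvex CR structure on a Lie group has a left invariant contact form, unique up to a constant. So the results above apply with $\fk=0$.

\begin{cor}\label{groups}
A unimodular Lie algebra admits a non-Sasakian strictly pseudoconvex CR structure if and only if it is isomorphic to
\[\su(2),\qquad\mathfrak{sl}(2,\R),\qquad\so(2)\ltimes\R^2,\qquad\su(2)\ltimes\C^2,\]
or to an algebra $\fh\ltimes\fn$ of \S\ref{siegel} with $\dim\hat\fh=\dim V$.
\end{cor}

\begin{proof}
In Proposition \ref{typeII}, $\fk=0$ means $\dim\hat\fh=\dim V$. In Proposition \ref{typeIII} it leaves only $\su(1,1)$. In Proposition \ref{typeI} it means that the group $H$ covers $S^m$. So either $m=1$, which gives the first three algebras, or $m=3$ and $H=SU(2)$ acts on $V=\C^2$. In the latter case $-1\in SU(2)$ makes $(\fg,\fh)$ a symmetric pair with holonomy in $\su(2)$. Rank one symmetric spaces of dimension $4$ have holonomy $\fu(2)$ or $\so(4)$, so $X$ is flat and $\fg=\su(2)\ltimes\C^2$. The converse follows from Theorem \ref{converse}.
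\end{proof}

Combining this with \cite[\S3]{AO}, we see that a unimodular solvable Lie algebra with a strictly pseudoconvex CR structure is a central extension of a flat K\"ahler Lie algebra, or $\so(2)\ltimes\R^2$, or one of the algebras $\fh\ltimes\fn$.

\begin{teo}\label{compact}
Let $M$ be a compact locally homogeneous strictly pseudoconvex CR manifold which is not spherical. Then its universal cover is a homogeneous Sasakian manifold or covers a manifold of type {\rm(I)}, {\rm(II)} or {\rm(III)}. In type {\rm(II)}, the cone $\Omega$ is symmetric and $\Sigma$ is a level set of its characteristic function. Every manifold of type {\rm(I)} or {\rm(III)} is the local model of a compact manifold.
\end{teo}

\begin{proof}
Give $M$ the canonical contact form described in the introduction. Its universal cover $\widetilde M$ is complete for the Webster metric. It is therefore homogeneous, by Singer's theorem \cite{Si} in its version for metrics with additional tensor fields \cite{Ki}. The identity component $G$ of its automorphism group has finite index, so $\Gamma=\pi_1(M)\cap G$ is a cocompact lattice in $G$. Hence $G$ is unimodular and Theorem \ref{main} applies. The last assertion follows from the existence of flat tori and of torsion-free cocompact lattices in linear semisimple groups \cite{Bo}.

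Assume now that we are in the case of Proposition \ref{typeII}, so that $G=H\ltimes N$. Consider the algebraic subgroup of $GL(V)\times GL(U)$ preserving $F$ and $P|_{V^*}$. Its identity component contains $H$ and preserves $Hv=\{df_\eta:\eta\in\Omega^*\}$, so it acts on $\widetilde M$ by CR automorphisms. By maximality of $G$ it equals $H$. Let $H_u$ be the unipotent radical of $H$. The nilradical of $G$ is $H_uN$, and its center is the space $V_0\neq0$ of $H_u$-fixed vectors in $V$.

A compact normal subgroup of $G$ centralizes $N$ and is therefore trivial. In a connected Lie group without nontrivial compact normal subgroups, every lattice meets the nilradical in a lattice \cite{Mo,Ge}. So $\Gamma\cap V_0$ is a lattice in $V_0$. The character $|\det_{V_0}|$ is thus trivial on $\Gamma$, and hence on $G$.

Every nonzero submodule $W\subset V$ meets $\overline\Omega\setminus\{0\}$. Otherwise some $\eta\in\Omega^*$ would vanish on $W$, and by transitivity all of $\Omega^*$ would. The module $V_0$ is completely reducible, so it is spanned by $C=V_0\cap\overline\Omega$. The function
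\[\eta\mapsto\int_Ce^{-\eta(y)}\,dy\]
on $\Omega^*$ is positive, $H$-invariant and homogeneous, so it is a multiple of $f^{-\dim V_0}$. It depends only on $\eta|_{V_0}$. The strict concavity of $f$ then forces $V_0=V$.

Thus $H$ acts on $V$ with determinant one and preserves the characteristic function of $\Omega$. The unipotent group $H_u$ acts trivially on $V$ and preserves the positive Hermitian form $\theta\circ F$, so it is trivial. Hence $\Omega$ is homogeneous under a reductive algebraic group, and such a cone is symmetric \cite[Ch.~I, \S8]{Sa}.
\end{proof}

\section{Examples}

\subsection{Solvmanifolds}
Let $\Omega=\R_+^r$ with $r\geq2$, and $U=0$. Then \eqref{horo} is the hypersurface $\{\im w_1\cdots\im w_r=1\}$ in a product of upper half-planes, and the solvable group $\R^{r-1}\ltimes\R^r$ is simply transitive on it. The totally positive units and the integers of a totally real number field of degree $r$ form a lattice in this group. The quotients are links of Hilbert modular cusps, so type (II) occurs in Theorem \ref{compact} in every odd dimension.

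\subsection{Realizations of type (III)}
For $\fg=\so(2,m)$, the algebra $\fh_\C$ is the stabilizer of a real point of the quadric $\{(z,z)=1\}\subset\C^{m+2}$, where $(\cdot,\cdot)$ has signature $(2,m)$. The manifolds of type (III) are the hypersurfaces $(z,\bar z)=\cosh2s$ of this quadric. For $\fg=\su(1,p)$, the algebra $\fh_\C\oplus\fu^{0,1}$ is, up to an automorphism of $\fg$, the stabilizer of two distinct boundary points of the ball $\mathbb B^p$. One obtains the hypersurfaces of $\mathbb B^p\times\mathbb B^p$ formed by the pairs of points at a fixed positive distance.

\subsection{Dimension three}
For $n=1$ we recover the non-Sasakian unimodular part of Cartan's list. Type (I) gives the tubes over the sphere, the plane and the hyperbolic plane. Type (II) gives the tube over a hyperbola, and type (III) gives a second family on $SL(2,\R)$. The tubes over logarithmic spirals, which also appear in \cite{Ca}, show that unimodularity cannot be dropped from Theorem \ref{main}.

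\end{document}
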